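\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Log}{Log}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[A short proof of bielliptic quadratic Chabauty]{A short proof of the quadratic Chabauty criterion for genus 2 bielliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the quadratic Chabauty criterion of Bianchi and Padurariu for genus $2$ bielliptic curves over $\Q$ whose elliptic quotients have rank $1$. It rests on one closed formula for the local heights on an elliptic curve, in terms of the numerator of a multiplication map. The formula holds at every prime and, in homogeneous coordinates, at every point. All the required properties of heights are read off from it, and no point of the genus $2$ curve has to be treated separately.
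\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X/\Q$ be a smooth projective curve and let $p$ be a prime. We are concerned with the set $X(\Q)$ in the following situation:
\begin{enumerate}[label=(\roman*)]
\item\label{ass:1} $X$ has genus $2$ and an equation $y^2=a_6x^6+a_4x^4+a_2x^2+a_0$ with $a_i\in\Z$;
\item\label{ass:2} the elliptic quotients $E_1,E_2$ of $X$ by $(x,y)\mapsto(-x,\pm y)$ have rank $1$ over $\Q$;
\item\label{ass:3} the equation has good reduction at $p$.
\end{enumerate}
Faltings' theorem \cite{Faltings} shows that $X(\Q)$ is finite, but \ref{ass:2} puts $X$ outside the range of the Chabauty--Coleman method \cite{Coleman}. Such curves were the first examples for the quadratic Chabauty method of Balakrishnan and Dogra \cite{BD18}, which confines the rational points by means of $p$-adic heights. Bianchi \cite{Bianchi20} treated them using sigma functions. Bianchi and Padurariu then replaced the two functions on two affine patches used in these works by a single function $\rho$, defined wherever $x\neq0,\infty$. Their main theorem \cite[Theorem 2.3]{BP}, which we state in full as Theorem \ref{thm:main}, can be summarised as follows.

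\begin{thm}[Bianchi--Padurariu]
Under \ref{ass:1}--\ref{ass:3}, the function $\rho$ has a locally analytic extension to $X(\Q_p)$, which maps $X(\Q)$ into an explicit finite set $\Omega$.
\end{thm}

Later work applies this criterion to modular curves \cite{Finnerty} and refines the computation of its local terms \cite{BDHS}. There are also general approaches to quadratic Chabauty, through the Poincar\'e torsor \cite{EL} and through Vologodsky integration \cite{BMS}. They require more machinery, and the simplest earlier proof of the criterion that we know of is the original one. That proof imports the properties of local heights from two different theories, one at $p$ and one away from $p$. It then handles the points with $x\in\{0,\infty\}$ by cancelling logarithmic singularities in local expansions.

In this article we replace all of this by one formula. Let $E$ be an elliptic curve, let $q$ be any prime, and choose $m\geq 1$ such that $mE(\Q_q)$ lies in the formal group. The denominator of the rational function $x(mP)$ vanishes at the $m$-torsion points, but its \emph{numerator} $\Phi_m$ never vanishes on $E(\Q_q)$, because $x(mP)$ is large. So, if $x(P)=(r:s)$, we can always form
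\[
\Lambda_q(r,s)=\frac{1}{m^2}\cdot
\begin{cases}
\log|\Phi_m(r,s)|_q&\text{if }q\neq p,\\
\log\Phi_m(r,s)+g_p(mP)&\text{if }q=p,
\end{cases}
\]
where $g_p$ is a power series on the formal group. In Section \ref{sec:heights} we check from the definitions that this is the local height, in homogeneous coordinates. In Section \ref{sec:QC} we observe that the three singular terms of $\rho$ add up to
\[
\Lambda_p(a_6u^2,v^2)-\Lambda_p(a_0v^2,u^2),\qquad x=u/v,
\]
in which nothing is singular, and the theorem follows. We use no result of \cite{BP} or \cite{Bianchi20}. Our inputs are textbook facts on formal groups, division polynomials and the Weierstrass sigma function, recalled in \S\ref{subsec:prelim}.

\begin{rmk}
The individual devices have precedents. Multiplying into the formal group is the usual way to define $p$-adic heights \cite{Bernardi,MST}, and Perrin-Riou \cite{PR} used the numerator of $x$ to obtain a global $p$-adic height as a limit (see also \cite{Trip}). Homogeneous coordinates are standard for real local heights \cite{CG,MS}. The cancellation in $\rho$ is an instance of the principle, central to \cite{EL,BMS}, of using a line bundle whose pullback to $X$ is trivial.
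\end{rmk}

\begin{rmk}
Bianchi and Padurariu combine their criterion with a precision analysis and the Mordell--Weil sieve to determine the rational points on $413$ curves by computer \cite[Theorem 1.2]{BP}. We do not revisit those computations.
\end{rmk}

\subsection{Notation}
Throughout, $p$ is odd, $\log$ is the $p$-adic logarithm with $\log p=0$, and $\ln$ is the real logarithm. For a prime $q$ and $a\in\Q_q^\times$, put $|a|_q=q^{-\ord_q(a)}$ and
\[
\ell_q(a)=\log|a|_q\quad(q\neq p),\qquad \ell_p(a)=\log a.
\]
The product formula says that $\sum_q\ell_q(a)=0$ for $a\in\Q^\times$. A pair in $\Z_q^2$ is \emph{primitive} if one of its entries is a unit. A power series over $\Q_p$ is \emph{convergent} if it converges on the open unit disc of $\overline{\Q}_p$. Convergence is preserved by formal integration, and by substituting for the variable a series in $p\Z_p+\tau\Z_p[[\tau]]$.

\section{Local heights on elliptic curves}\label{sec:heights}
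\subsection{Preliminaries}\label{subsec:prelim}
Consider an elliptic curve
\[
E\colon y^2=x^3+A_2x^2+A_4x+A_6,\qquad A_i\in\Z.
\]
The equation need not be minimal. We call a prime \emph{good} if it does not divide the discriminant $\Delta$ of the equation, and we assume that $p$ is good.

\subsubsection*{The formal group} (See \cite[Chapter IV and \S VII.2]{AEC}.) For each prime $q$, the origin $\infty$ and the points with $|x|_q>1$ form an open subgroup $E_f(\Q_q)$ of the compact group $E(\Q_q)$, so its index is finite. The remaining points are those with $x,y\in\Z_q$; we call them \emph{integral}. In the parameter $t=-x/y$ we have $1/x\in t^2+t^4\Z[[t^2]]$ and $\omega=dx/2y\in\Z[[t]]\,dt$, and multiplication by $n$ is a series $[n](t)\in t\Z[[t]]$. The formal integral of $\omega$ extends from $E_f(\Q_p)$ to a homomorphism $\Log\colon E(\Q_p)\to\Q_p$, whose kernel is the torsion subgroup.

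\subsubsection*{Division polynomials} (See \cite[Exercise 3.7]{AEC}.) A non-zero pair $\xi=(r,s)$ \emph{represents} a point $P$ if $x(P)=(r:s)$ in $\PP^1$. It determines $P$ up to sign. For $n\geq1$, let $\psi_n$ be the $n$-th division polynomial. There is a pair $F_n=(\Phi_n,\Psi_n)$ of binary forms of degree $n^2$ over $\Z$, with
\[
\Psi_n(x,1)=\psi_n^2,\qquad F_n(1,0)=(1,0),
\]
such that $F_n(\xi)$ represents $nP$ whenever $\xi$ represents $P$. The two forms are coprime over $\Q$, and over $\F_q$ for good $q$. Note that
\begin{equation}\label{eq:commute}
F_m\circ F_n=F_n\circ F_m,
\end{equation}
since both sides are pairs of coprime forms that induce the same map on $\PP^1$ and fix $(1,0)$.

\subsubsection*{The sigma function} A complement to the holomorphic forms in $H^1_{\mathrm{dR}}(E/\Q_p)$ is spanned by the class of $(x+c)\omega$ for a unique $c\in\Q_p$. Fix any such $c$, and let $D=d/\omega=2y\,d/dx$. The associated sigma function is the odd series $\sigma=t+\cdots\in\Q_p[[t]]$ with $D(D\sigma/\sigma)=-(x+c)$. In the variable $\Log$, it is the Weierstrass sigma function times $\exp(\kappa\Log^2)$ for a constant $\kappa$. This factor cancels from the classical identity \cite[Exercise 6.15]{AEC}, so that
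\begin{equation}\label{eq:sigma}
\sigma([n](t))^2=\psi_n^2\,\sigma(t)^{2n^2}.
\end{equation}

\subsubsection*{Heights} We recall the definition of the local N\'eron functions $\lambda_q\colon E(\Q_q)\setminus\{\infty\}\to\Q_p$ that appear in \cite{BP}. They are characterised by their behaviour at $\infty$ and the relation
\begin{equation}\label{eq:quasi}
\lambda_q(nP)=n^2\lambda_q(P)-\ell_q(\psi_n^2(P))\qquad(n\geq1,\ nP\neq\infty).
\end{equation}
\begin{itemize}
\item The function $\lambda_p$ is the continuous solution of \eqref{eq:quasi} that equals $-\log\sigma^2$ near $\infty$. There is at most one, because the non-torsion points are dense and each has multiples arbitrarily close to $\infty$.
\item For $q\neq p$, the real N\'eron function is the continuous real function that satisfies \eqref{eq:quasi} for $n=2$, with $\ln$ in place of $\log$, and whose difference with $\ln|x|_q$ has a finite limit at $\infty$.\footnote{It is twice the function of \cite[Theorem VI.1.1]{ATAEC}, plus $\frac16\ln|\Delta|_q$.} There is at most one, by Tate's argument: the difference $f$ of two such functions extends continuously to the compact group $E(\Q_q)$ and satisfies $f(2P)=4f(P)$. Its values lie in $\Q\ln q$, as we shall see, and $\lambda_q$ is obtained by changing $\ln q$ to $\log q$.
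\end{itemize}
The global height on $E(\Q)$ is given by $h_p(\infty)=0$ and $h_p(P)=\sum_q\lambda_q(P)$ for $P\neq\infty$. For $q\neq p$, we write $W_q^E$ for the image under $\lambda_q$ of the integral points of $E(\Q_q)$.

\subsection{A closed formula}
Let $G=-\log(x\sigma^2)\in t^2\Q_p[[t^2]]$. This series is convergent, since it is obtained by integrating twice against $\omega$ the series
\[
D^2G=2(x+c)-D(2y/x)=2c+2A_4x^{-1}+4A_6x^{-2}\in2c+\Z[[t]].
\]
Define an even function $g_q$ on $E_f(\Q_q)$, vanishing at $\infty$, by
\[
g_p(Q)=G(t(Q)),\qquad g_q=0\quad(q\neq p).
\]

\begin{lemma}\label{lemma:formal}
If $(r,s)\in\Q_q^2$ represents $Q\in E_f(\Q_q)$, then for all $n\geq1$
\[
\ell_q(\Phi_n(r,s))+g_q(nQ)=n^2\bigl(\ell_q(r)+g_q(Q)\bigr).
\]
\end{lemma}
\begin{proof}
By homogeneity we may take $r=1$, so that $s\in q\Z_q$ and $\Phi_n(1,s)\in1+q\Z_q$. If $q\neq p$, both sides are zero. If $q=p$, multiply \eqref{eq:sigma} by $x([n](t))=\Phi_n(x,1)/\psi_n^2$ to get
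\[
(x\sigma^2)\circ[n]=\Phi_n(1,1/x)\,(x\sigma^2)^{n^2}.
\]
Now take formal logarithms and evaluate at $t(Q)$.
\end{proof}

For each prime $q$, fix $m=m_q\geq1$ with $mE(\Q_q)\subseteq E_f(\Q_q)$. If $\xi\in\Q_q^2$ represents $P\in E(\Q_q)$, then
\begin{equation}\label{eq:larger}
|\Phi_m(\xi)|_q>|\Psi_m(\xi)|_q.
\end{equation}
In particular $\Phi_m(\xi)\neq0$, and we may define
\begin{equation}\label{eq:Lambda}
\Lambda_q(\xi)=\frac{1}{m^2}\bigl(\ell_q(\Phi_m(\xi))+g_q(mP)\bigr).
\end{equation}

\begin{prop}\label{prop:Lambda}
Let $q$ be any prime and let $\xi=(r,s)\in\Q_q^2$ represent $P\in E(\Q_q)$.
\begin{enumerate}[label=(\alph*)]
\item\label{it:scale} $\Lambda_q(a\xi)=\Lambda_q(\xi)+\ell_q(a)$ for $a\in\Q_q^\times$, and $\Lambda_q(F_n(\xi))=n^2\Lambda_q(\xi)$ for $n\geq1$.
\item\label{it:formal} If $P\in E_f(\Q_q)$, then $\Lambda_q(\xi)=\ell_q(r)+g_q(P)$.
\item\label{it:neron} If $P\neq\infty$, then $\Lambda_q(\xi)=\ell_q(s)+\lambda_q(P)$.
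\item\label{it:good} If $q$ is good and $\xi$ is primitive, then $\Phi_m(\xi)\in\Z_q^\times$. If moreover $q\neq p$, then $\Lambda_q(\xi)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The first identity holds because $\Phi_m$ has degree $m^2$. For the second, write $\Phi_m(F_n(\xi))=\Phi_n(F_m(\xi))$ by \eqref{eq:commute}, and apply Lemma \ref{lemma:formal} to $F_m(\xi)$.

(b) This is Lemma \ref{lemma:formal} with $n=m$.

(c) By (a), we may take $s=1$. The function $P\mapsto\Lambda_q(x(P),1)$ is continuous, and it satisfies \eqref{eq:quasi} by (a). By (b), near $\infty$ it equals $-\log\sigma^2$ if $q=p$, and $\log|x|_q$ if $q\neq p$. For $q=p$ it is therefore $\lambda_p$. For $q\neq p$ the same reasoning applies with $\ln$ in place of $\log$, and shows that $m^{-2}\ln|\Phi_m(x,1)|_q$ is the real N\'eron function, as required.

(d) The forms $\Phi_m$ and $\Psi_m$ are coprime modulo $q$, so $F_m(\xi)$ is primitive. By \eqref{eq:larger}, its first entry is a unit.
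\end{proof}

\begin{cor}\label{cor:heights}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{it:finite} For $q\neq p$, the set $W_q^E$ is finite.
\item\label{it:global} If $\xi\in\Q^2$ represents $P\in E(\Q)$, then $h_p(P)=\sum_q\Lambda_q(\xi)$. Hence $h_p(nP)=n^2h_p(P)$ for all $n\in\Z$.
\end{enumerate}
\end{cor}
\begin{proof}
(a) The function $\lambda_q=m^{-2}\log|\Phi_m(x,1)|_q$ is locally constant on the compact set of integral points.

(b) The sum is finite by Proposition \ref{prop:Lambda}\,\ref{it:good}. It equals $h_p(P)$ by the product formula and part \ref{it:neron} of the proposition, or part \ref{it:formal} if $P=\infty$. The last claim is trivial for $n=0$. Otherwise it follows from part \ref{it:scale}, since $F_{|n|}(\xi)$ represents $nP$.
\end{proof}

\section{The quadratic Chabauty criterion}\label{sec:QC}
We return to the genus $2$ curve
\begin{equation}\label{eq:X}
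X\colon y^2=a_6x^6+a_4x^4+a_2x^2+a_0,\qquad a_i\in\Z.
\end{equation}
Its quotient maps $\varphi_i\colon X\to E_i$ are
\begin{align*}
E_1&\colon y^2=x^3+a_4x^2+a_2a_6x+a_0a_6^2,&\varphi_1(x,y)&=(a_6x^2,a_6y),\\
E_2&\colon y^2=x^3+a_2x^2+a_4a_0x+a_6a_0^2,&\varphi_2(x,y)&=(a_0x^{-2},a_0yx^{-3}).
\end{align*}
As in \cite{BP}, good and bad reduction refer to the equation \eqref{eq:X}. Thus the bad primes are the divisors of $2a_0a_6\delta$, where $\delta$ is the discriminant of $a_6T^3+a_4T^2+a_2T+a_0$. The other primes are good for $E_1$ and $E_2$, whose discriminants are $16a_6^2\delta$ and $16a_0^2\delta$. At these primes the $\varphi_i$ are morphisms of the smooth models: with $x=u/v$ and $y=Y/v^3$, they are $(a_6u^2v:a_6Y:v^3)$ and $(a_0uv^2:a_0Y:u^3)$, which have no base points.

Let $Z_p$ be the set of $z\in X(\Q_p)$ with $x(z)\neq0,\infty$. Sums and negatives of subsets of $\Q_p$ are taken elementwise.

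\begin{thm}[{\cite[Theorem 2.3]{BP}}]\label{thm:main}
Assume that $E_1(\Q)$ and $E_2(\Q)$ have rank $1$ and that \eqref{eq:X} has good reduction at $p$. On each $E_i$, define $h_p$ and the $\lambda_q$ using an arbitrary complement to the holomorphic forms in $H^1_{\mathrm{dR}}(E_i/\Q_p)$. Put $\alpha_i=h_p(P_i)/\Log^2(P_i)$, where $P_i\in E_i(\Q)$ is not torsion.
\begin{enumerate}[label=(\alph*)]
\item Every choice of $P_i$ gives the same $\alpha_i$.
\item There is a locally analytic function $\tilde\rho\colon X(\Q_p)\to\Q_p$ whose restriction to $Z_p$ is
\begin{align*}
\rho(z)={}&\lambda_p(\varphi_1(z))-\lambda_p(\varphi_2(z))-2\log(x(z))\\
&-\alpha_1\Log^2(\varphi_1(z))+\alpha_2\Log^2(\varphi_2(z)).
\end{align*}
On each residue disc, $\tilde\rho$ is given by a single convergent power series.
\item For $q\neq p$, put
\begin{align*}
N_q={}&\{-n\log q: n\in2\Z,\ -\ord_q(a_6)\leq n\leq\ord_q(a_0)\},\\
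\Omega_q={}&(-W_q^{E_1}+W_q^{E_2}+N_q)\cup(\log|a_0|_q-W_q^{E_1})\cup(-\log|a_6|_q+W_q^{E_2}).
\end{align*}
The set $\Omega=\sum_{q\text{ bad}}\Omega_q$ is finite and contains $\tilde\rho(X(\Q))$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:compare}
The proof below shares two steps with that of \cite{BP}: the rank $1$ argument in (a), and the three alternatives in (c), which mirror the definition of $\Omega_q$. The following steps disappear.
\begin{itemize}
\item Away from $p$, \cite[Proposition 2.2]{BP} is quoted from \cite{Bianchi20}, which uses minimal models and the values of local heights for each Kodaira type. Here the properties needed are visible in \eqref{eq:Lambda}. (Kodaira types remain the efficient way to list $W_q^E$ in computations.)
\item At $p$, \cite[Proposition 2.1]{BP} rests on the description of $\lambda_p$ as a double Coleman integral in \cite{Bianchi20} or, in the ordinary case, on the integrality of the Mazur--Tate sigma function and Weierstrass preparation \cite[Lemma 3.6]{BP}. The latter serves to match the zeros of $\sigma(mP)$ with those of $\psi_m(P)$. Here $\Phi_m$ is a unit, so there are no zeros to match, for any good $p$ and any $c$.
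\item In \cite{BP}, the continuation of $\rho$ and its values at $x=0$ and $x=\infty$ are found by separate local expansions. Here $\tilde\rho$ is defined everywhere from the start.
\end{itemize}
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) We have $\Log(P_i)\neq0$, as $P_i$ is not torsion. Any $P\in E_i(\Q)$ satisfies $kP=jP_i$ for some integers $k\geq1$ and $j$. Both $\Log^2$ and $h_p$ scale quadratically, the latter by Corollary \ref{cor:heights}\,\ref{it:global}. Hence
\begin{equation}\label{eq:rank1}
h_p(P)=\alpha_i\Log^2(P)\qquad\text{for all }P\in E_i(\Q),
\end{equation}
which implies (a).

(b) Let $z\in X(\Q_p)$ and write $x(z)=(u:v)$. The pairs
\[
\xi_1=(a_6u^2,v^2),\qquad\xi_2=(a_0v^2,u^2)
\]
represent $\varphi_1(z)$ and $\varphi_2(z)$. Functions of $\xi_i$, and the integer $m$ occurring in them, will always be those attached to $E_i$. Define
\begin{equation}\label{eq:rho}
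\tilde\rho(z)=\Lambda_p(\xi_1)-\Lambda_p(\xi_2)-\alpha_1\Log^2(\varphi_1(z))+\alpha_2\Log^2(\varphi_2(z)).
\end{equation}
By Proposition \ref{prop:Lambda}\,\ref{it:scale} and \ref{it:neron}, this is unchanged by rescaling $(u,v)$, and equals $\rho(z)$ if $uv\neq0$.

Fix a residue disc, with a local coordinate $\tau$ on the smooth model of $X$ over $\Z_p$. Take $(u,v)=(x,1)$, or $(1,1/x)$ in a disc at infinity, so that $u,v\in\Z_p[[\tau]]$. Since $p\nmid a_0a_6$, the pairs $\xi_i$ are primitive. Hence $\Phi_m(\xi_i)\in\Z_p[[\tau]]^\times$ by Proposition \ref{prop:Lambda}\,\ref{it:good}, and $\log\Phi_m(\xi_i)$ is a convergent series in $\tau$. Next, $[m]\circ\varphi_i$ is a morphism over $\Z_p$ which sends the disc into the formal group, so
\[
t(m\varphi_i(z))\in p\Z_p+\tau\Z_p[[\tau]].
\]
Therefore $g_p(m\varphi_i(z))$ and $\Log(\varphi_i(z))=\Log(m\varphi_i(z))/m$ are convergent series in $\tau$ too. By \eqref{eq:Lambda}, this accounts for every term of \eqref{eq:rho}.

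(c) The set $\Omega$ is finite by Corollary \ref{cor:heights}\,\ref{it:finite}. Let $z\in X(\Q)$, and take $u,v$ to be coprime integers. Substituting \eqref{eq:rank1} and Corollary \ref{cor:heights}\,\ref{it:global} into \eqref{eq:rho} gives
\[
\tilde\rho(z)=\sum_{q\neq p}w_q,\qquad w_q=\Lambda_q(\xi_2)-\Lambda_q(\xi_1).
\]
If $q$ is good for $X$, both $\xi_i$ are primitive at $q$, so $w_q=0$ by Proposition \ref{prop:Lambda}\,\ref{it:good}. It remains to see that $w_q\in\Omega_q$ for bad $q$. Parts \ref{it:formal} and \ref{it:neron} of that proposition say that, on $E_i$,
\[
\Lambda_q(r,s)=\log|r|_q\ \text{ if }|r|_q>|s|_q,\qquad
\Lambda_q(r,s)\in\log|s|_q+W_q^{E_i}\ \text{ otherwise}.
\]
The inequality $|r|_q>|s|_q$ cannot hold for both $\xi_1$ and $\xi_2$, because $|a_0a_6|_q\leq1$. If it holds for $\xi_1$, then $w_q\in-\log|a_6|_q+W_q^{E_2}$. If it holds for $\xi_2$, then $w_q\in\log|a_0|_q-W_q^{E_1}$. If it holds for neither, then $uv\neq0$, the integer $n=2\ord_q(u/v)$ lies between $-\ord_q(a_6)$ and $\ord_q(a_0)$, and $w_q\in-W_q^{E_1}+W_q^{E_2}-n\log q$.
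\end{proof}

\begin{thebibliography}{BDHS24}

\bibitem[BD18]{BD18} J.~S. Balakrishnan and N.~Dogra, \emph{Quadratic Chabauty and rational points, I: $p$-adic heights}, with an appendix by J.~S. M\"uller, Duke Math. J. \textbf{167} (2018), 1981--2038.

\bibitem[Ber81]{Bernardi} D.~Bernardi, \emph{Hauteur $p$-adique sur les courbes elliptiques}, S\'eminaire de Th\'eorie des Nombres, Paris 1979--80, Progr. Math. 12, Birkh\"auser, 1981.

\bibitem[BMS21]{BMS} A.~Besser, J.~S. M\"uller and P.~Srinivasan, \emph{$p$-adic adelic metrics and Quadratic Chabauty I}, arXiv:2112.03873.

\bibitem[BDHS24]{BDHS} L.~A. Betts, J.~Duque-Rosero, S.~Hashimoto and P.~Spelier, \emph{Local heights on hyperelliptic curves and quadratic Chabauty}, arXiv:2401.05228.

\bibitem[Bia20]{Bianchi20} F.~Bianchi, \emph{Quadratic Chabauty for (bi)elliptic curves and Kim's conjecture}, Algebra Number Theory \textbf{14} (2020), 2369--2416.

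\bibitem[BP22]{BP} F.~Bianchi and O.~Padurariu, \emph{Rational points on rank 2 genus 2 bielliptic curves in the LMFDB}, arXiv:2212.11635.

\bibitem[CG97]{CG} G.~S. Call and S.~W. Goldstine, \emph{Canonical heights on projective space}, J. Number Theory \textbf{63} (1997), 211--243.

\bibitem[Col85]{Coleman} R.~F. Coleman, \emph{Effective Chabauty}, Duke Math. J. \textbf{52} (1985), 765--770.

\bibitem[EL19]{EL} B.~Edixhoven and G.~Lido, \emph{Geometric quadratic Chabauty}, arXiv:1910.10752.

\bibitem[Fal83]{Faltings} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[Fin25]{Finnerty} K.~Finnerty, \emph{Quadratic Chabauty experiments on genus 2 bielliptic modular curves in the LMFDB}, arXiv:2507.03784.

\bibitem[MST06]{MST} B.~Mazur, W.~Stein and J.~Tate, \emph{Computation of $p$-adic heights and log convergence}, Doc. Math., Extra Volume for J.~Coates (2006).

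\bibitem[MS15]{MS} J.~S. M\"uller and M.~Stoll, \emph{Computing canonical heights on elliptic curves in quasi-linear time}, arXiv:1509.08748.

\bibitem[PR84]{PR} B.~Perrin-Riou, \emph{Hauteurs $p$-adiques}, S\'eminaire de Th\'eorie des Nombres, Paris 1982--83, Progr. Math. 51, Birkh\"auser, 1984.

\bibitem[Sil94]{ATAEC} J.~H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Graduate Texts in Mathematics 151, Springer, 1994.

\bibitem[Sil09]{AEC} J.~H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Graduate Texts in Mathematics 106, Springer, 2009.

\bibitem[Tri23]{Trip} M.~T. Trip, \emph{A naive $p$-adic height on the Jacobians of curves of genus 2}, arXiv:2309.08472.

\end{thebibliography}
\end{document}
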